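# Proof of anomalous local relaxation in the magnetized XXZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound on the structure factor of the XXZ chain with $\Delta=\cosh\eta>1$, at infinite temperature and chemical potential $0<2|\mu|\le\eta$. Averaged over a time $T$, the spin return probability is at least of order $T^{-1/2-|\mu|/\eta}(\log T)^{2-|\mu|/\eta}$. The power of $T$ is exactly the one predicted by generalized hydrodynamics. The bound is resolved in momentum, from the ballistic to the diffusive scale. It holds for every local observable that conserves the magnetization and whose mean differs between $\mu$ and $-\mu$. The proof constructs an almost conserved operator that counts large magnon bound states, and it assumes neither hydrodynamics nor the string hypothesis. We do not prove a matching upper bound.

---

Integrable spin chains have stable quasiparticles at every temperature. Generalized hydrodynamics (GHD) [1], with its diffusive corrections [2], turns their kinetic data into predictions for correlation functions. In the easy-axis XXZ chain the quasiparticles are bound states of $s$ magnons ("strings"), with velocities of order $e^{-\eta s}$ and densities of order $e^{-2|\mu|s}$. Gopalakrishnan, Vasseur and Ware [3] argued that for $2|\mu|<\eta$ the slow strings make the spin autocorrelation decay as $t^{-1/2-|\mu|/\eta}\log^2t$, although spin transport is ballistic. Their derivation assumes GHD and keeps only its diagonal diffusive corrections. Their simulations end long before this exponent sets in.

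Recent microscopic results concern zero magnetization. Takasan [4] obtained the transport exponents from bounds on the second spatial moment of the spin correlator, and discusses related derivations, including that of Cao, Yu and Li. At $\mu\ne0$ this moment is governed by the fast strings. Gopalakrishnan and Vasseur [5] bounded the transverse autocorrelator under an additional assumption, but their bound is trivial at $\mu\neq0$. To our knowledge, the best proved bound on the time-averaged spin return probability at $\mu\ne0$ is the ballistic $1/T$, which follows from the continuity equation.

Here we prove the anomalous power law as a lower bound throughout the predicted region. The Hamiltonian is

$$H=\sum_xh_{x,x+1},\qquad h_{12}=S^x_1S^x_2+S^y_1S^y_2+\Delta S^z_1S^z_2,$$

and $\langle\cdot\rangle_\mu$ is the product state proportional to $e^{\mu\sum_x\sigma_x}$, with $\sigma=2S^z$. Let $X$ be a Hermitian operator on $d$ adjacent sites that commutes with the total magnetization and satisfies

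$$\delta X\equiv\langle X\rangle_{-\mu}-\langle X\rangle_\mu\ne0 .$$

The main example is $X=S^z$. On the infinite chain, set $C(x,t)=\langle X_x(t)X_0\rangle^c_\mu$ and

$$\bar C(x,T)=\frac1{2T}\int_{-\infty}^\infty e^{-|t|/T}C(x,t)\,dt,\qquad F(k,T)=\sum_xe^{-ikx}\bar C(x,T).$$

Thus $F$ is the dynamical structure factor integrated against $(1+\omega^2T^2)^{-1}$. It is nonnegative, even in $k$, and uniformly bounded. All constants below, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\eta,\mu,X$.

**Theorem.** *Let $\alpha=|\mu|/\eta\in(0,\frac12]$. There is a constant $\Lambda$ such that, for $\Lambda/T\le\kappa\le(\Lambda T)^{-1/2}$,*

$$\frac1\kappa\int_\kappa^{2\kappa}F(k,T)\,dk\gtrsim(\kappa T)^{-2\alpha}\,[\log(\kappa T)]^{2-\alpha}. \tag{1}$$

Since $\bar C(0,T)=\int F\,dk/2\pi$, the largest allowed $\kappa$ gives, for large $T$,

$$\bar C(0,T)\gtrsim T^{-1/2-\alpha}(\log T)^{2-\alpha}. \tag{2}$$

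In particular, $C(0,t)$ is not $O(t^{-1/2-\alpha})$. On the boundary $\alpha=\frac12$, summing (1) over dyadic $\kappa$ improves (2) to $T^{-1}(\log T)^{5/2}$. For integers $\sqrt{\Lambda T}\le\ell\le T/\Lambda$, taking $\kappa=1/\ell$ and using positivity of the Fejér kernel gives

$$\sum_{|x|<\ell}\Big(1-\frac{|x|}\ell\Big)\bar C(x,T)\gtrsim(\ell/T)^{2\alpha}[\log(T/\ell)]^{2-\alpha}.$$

This has the same power as the spatial profile predicted in Ref. [3].

By spin reversal we may take $\mu>0$. We write $p=e^{-\eta}$ and $r=e^{-2\mu}$, so that the hypothesis on $\alpha$ reads $p\le r<1$. The site states are $|0\rangle=|{\uparrow}\rangle$ and $|1\rangle=|{\downarrow}\rangle$, and the latter has probability $f=r/(1+r)$.

*Large-anisotropy limit.*—This section is motivation and is not used in the proof. As $p\to0$, strings can be counted by the carrier of the box-ball system [6]. The carrier sweeps along the chain, picks up down spins until it holds $s$ of them, and deposits one at each up spin. It overflows only at strings longer than $s$. Overflows have density of order $r^s$ and covariance of order $sr^s$ with the magnetization, so they carry a spectral weight $s^2r^s$.

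Collisions change the position of a long string but preserve its height, the cumulative magnetization to its left (compare Ref. [5]). We therefore weight each overflow by $e^{i\phi\,\cdot\,\text{height}}$. The resulting sum should change only at the rate $\phi p^s$ set by the string's own hopping. The height is linear in $x$ up to fluctuations of order $\sqrt x$, so the weight resembles a plane wave over $\phi^{-2}$ sites. This length sets the diffusive cutoff in (1).

*Carriers at finite anisotropy.*—A quantum carrier has levels $n=0,\dots,s$ and operators

$$K=p^n,\quad \tilde K=p^{s-n},\quad B|n\rangle=\beta_n|n+1\rangle,\quad \beta_n^2=(1-p^{2n+2})(1-p^{2(s-n)}).$$

For $z=\pm i$ and $\rho^2=1+p^{2s+2}$, we couple it to a site by

$$L_z(u)=\frac1\rho\begin{pmatrix}e^{iu}K+e^{-iu}zp\tilde K&B\\ B^\dagger&e^{iu}z\tilde K-e^{-iu}pK\end{pmatrix}. \tag{3}$$

Up to a gauge, this is the spin-$s/2$ Lax operator that generates the quasilocal charges [7]. It conserves $\sigma-2n$, and $L=L_z(0)$ is unitary. Put $\lambda=-\frac12\sinh\eta$ and $L'=-i\lambda\,\partial_uL_z(0)$. With subscripts labeling sites, the Sutherland relation [8] reads

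$$[h_{12},L_2L_1]=L_2'L_1-L_2L_1'. \tag{4}$$

The height-weighted overflow is built from

$$V=\frac z\rho\,e^{i\phi n}\tilde K\,\mathrm{diag}(-pe^{i\phi/2},e^{-i\phi/2}),\qquad V'=-\lambda\sigma V,\qquad\tau=e^{i\phi\sigma}.$$

**Lemma 1.** *Let $\mathcal P=[h_{12},V_2L_1\tau_1]+V_2L_1'\tau_1$ and $\mathcal Q=[h_{12},L_2V_1]-L_2'V_1$. Then*

$$\mathcal P+\mathcal Q=V_2'L_1\tau_1-L_2V_1'+\mathcal E,\qquad \mathcal E=zp^s\sin(\phi/2)\,e^{i\phi n}\mathcal E_0, \tag{5}$$

*where $\mathcal E_0$ is a bounded operator on the two sites that does not depend on $z$.*

The three lemmas of the main text are proved in the Supplemental Material. The closest precedent for Lemma 1 is in Ref. [4], where products of a charge density and a spin density, in the spirit of Ref. [9], yield a current identity with a remainder exponentially small in $s$.

For our purpose, smallness of $\mathcal E$ is not enough, because $\mathcal E$ acts everywhere while overflows are rare. We cancel its typical part by using two carriers, $a$ and $b$, with opposite values of $z$. On sites $1,\dots,N$ and the two carriers we use the product state proportional to

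$$e^{\mu Q},\qquad Q=\sum_x\sigma_x-2n_a-2n_b .$$

Each carrier then has level distribution $\pi_n\propto r^n$. Write $(Y,Z)=\langle Y^\dagger Z\rangle$, with norm $\|\cdot\|$, and denote the operator norm by $\|\cdot\|_\infty$. Every operator to which we apply these norms commutes with $Q$. On such operators the state is cyclic, and $\|YZ\|$ is at most both $\|Y\|_\infty\|Z\|$ and $\|Y\|\|Z\|_\infty$.

**Lemma 2.** *Let $\mathbb L_z(u)=L^b_{-z}(u)L^a_z(u)$. There is a unitary $R$ on the two carriers, commuting with $n_a+n_b$, such that*

$$R\,\mathbb L_i(u)=\mathbb L_{-i}(u)R\ \text{ for all }u,\qquad\|R-1\|^2\lesssim sr^s. \tag{6}$$

*A slow operator.*—From now on $s$ is large, and

$$0<\phi\le sp^s,\qquad N\asymp\phi^{-2}. \tag{7}$$

In particular $\sqrt N\gtrsim r^{-s}/s$. Unlabeled carrier operators act on $a$. Define

$$U_x=L_x\cdots L_1,\qquad\Theta_x=e^{-2i\phi(n_a+n_b)}\tau_1\cdots\tau_{x-1},\qquad g_x=(1-|4x/N-2|)_+ .$$

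Let $\mathbb U_x$ be the corresponding product of the gates $\mathbb L_z(0)$. For an operator $o$ on the carriers and on one or two sites, placed to start at site $x$, set

$$\Gamma^z_x(o)=\mathbb U_{x-1}^\dagger\,o\,\mathbb U_{x-1}\Theta_x .$$

If $o$ does not act on $b$, we can replace $\mathbb U$ by $U$. The twist $\Theta_x$ commutes with both $U_{x-1}$ and $\mathbb U_{x-1}$. We have $\|\Gamma_x^z(o)\|=\|o\|$, and Lemma 2 gives $R^\dagger\Gamma_x^{-i}(o)R=\Gamma^i_x(R^\dagger oR)$.

Our trial operator is

$$A=A_i+R^\dagger A_{-i}R,\qquad A_z=\sum_xg_x\Gamma_x^z(q),\qquad q=L^\dagger V .$$

We evolve it with the open-chain Hamiltonian $H_N$ on $[1,N]$, coupled to the carriers at site 1:

$$\tilde H_z=H_N-\mathbb L_1^\dagger\mathbb L_1',\qquad\mathbb L'=-i\lambda\,\partial_u\mathbb L_z(0).$$

The coupling is Hermitian and bounded uniformly in $s$. By (6), $R\tilde H_iR^\dagger=\tilde H_{-i}$.

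To compute $[\tilde H_z,A_z]$, put $H_{\rm in}=H_N-L_1^\dagger L_1'$ and $H_{\rm out}=H_N-L_N'L_N^\dagger$. Summing (4) over bonds gives $H_{\rm out}U_N=U_NH_{\rm in}$. Next,

$$U_NA_z=\sum_xg_x\,L_N\cdots L_{x+1}V_xL_{x-1}\cdots L_1\Theta_x .$$

In $H_{\rm out}U_NA_z-U_NA_zH_{\rm in}$ the same telescoping occurs, except on the two bonds next to each $V$. What remains on bond $(x,x+1)$ is $g_{x+1}\mathcal P+g_x\mathcal Q$, in place of $L_{x+1}L_x$ and with the twist $\Theta_x$. The two $V'$ terms in (5) are insertions of $V'$ at $x+1$ and at $x$, so they can be summed by parts. With $\mathcal J=\mathcal P-V_2'L_1\tau_1$, we obtain

$$[\tilde H_z,A_z]=\sum_xg_x\Gamma^z_x(L_1^\dagger L_2^\dagger\mathcal E)+\sum_x(g_{x+1}-g_x)\Gamma^z_x(L_1^\dagger L_2^\dagger\mathcal J). \tag{8}$$

Here we also used that $\tilde H_z-H_{\rm in}=-L_1^\dagger(L_1^{b\dagger}L_1^{b\prime})L_1$ commutes with $A_z$. Indeed, $L_1A_zL_1^\dagger$ involves site 1 and carrier $b$ only through $\sigma_1-2n_b$, which $L_1^{b\dagger}L_1^{b\prime}$ conserves.

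*Norm estimates.*—Let $\Pi_n$ project on level $n$ of carrier $a$. Call an operator $o$ on $a$ and a bounded number of sites *heavy* if

$$\|o\,\Pi_n\|_\infty\lesssim w_n\equiv r^{3(s-n)/4}\quad\text{for all }n.$$

Bounded local operators that conserve $Q$ change $n$ by a bounded amount, so multiplying by them preserves this property. Since $p\le r$, the operators $q$, $\mathcal J$ and $L_i-L_{-i}$ are heavy. Summing against $\pi_n$ shows that a heavy operator obeys $\|o\|\lesssim r^{s/2}$ and $|\langle o\rangle|\lesssim r^{3s/4}$.

Let $\bar o$ be the average of $o$ over its sites; it is a function of $n$. For functions $G(n)$, define $\mathcal MG=\overline{L^\dagger GL\tau}$.

**Lemma 3.** *The map $\mathcal M$ does not depend on $z$. If $|\bar o(n)|\lesssim w_n$, there are a constant $c_o$ and a function $G$, determined by $\bar o$, with*

$$\bar o=c_o+G-\mathcal MG,\qquad|c_o|\lesssim w_0,\quad|G(n+1)-G(n)|\lesssim w_n,\quad|G(n)|\lesssim sw_n .$$

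*The same holds with $w_n$ replaced by $1$.*

This yields a martingale decomposition of the standard kind [10]. The operator

$$\tilde o=o-c_o-G+L^\dagger GL\tau=o-c_o+L^\dagger[G,L]\tau+G(\tau-1)$$

has zero site average, and it is heavy whenever $o$ is. Since $\Gamma_x(L^\dagger GL\tau)=\Gamma_{x+1}(G)$,

$$\sum_xg_x\Gamma_x(o)=\sum_xg_x\Gamma_x(\tilde o)+c_o\sum_xg_x\Theta_x+\sum_x(g_x-g_{x-1})\Gamma_x(G). \tag{9}$$

We bound the three sums in turn.

1. Terms of the first sum with $|x-y|\ge2$ are orthogonal, as one sees by averaging over the sites of the later term. The norm of this sum is therefore $\lesssim\sqrt N\|\tilde o\|$. This also holds if $\tilde o$ acts on both carriers.

2. Let $\zeta=\langle\tau\rangle=\cos\phi+i\tanh\mu\sin\phi$, so that $|1-\zeta|\gtrsim\phi$. We have $(1-\zeta)\Theta_x=\Theta_x-\Theta_{x+1}+(\tau_x-\zeta)\Theta_x$, and the last terms are mutually orthogonal with norm at most $\phi$. Summation by parts gives $\|\sum_xg_x\Theta_x\|\lesssim\phi^{-1}+\sqrt N\lesssim\sqrt N$.

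3. The last sum has norm $\lesssim\|G\|$.

For heavy $o$ it follows that

$$\Big\|\sum_xg_x\Gamma_x(o)\Big\|\lesssim\sqrt N\,r^{s/2}. \tag{10}$$

We used only that $g$ is bounded and has bounded total variation. Hence (10) also holds with $N(g_{x+1}-g_x)$ in place of $g_x$. This controls $A$ and the second sum in (8).

For the first sum in (8), put $L^0=(L_i+L_{-i})/2$ and $e=L_1^{0\dagger}L_2^{0\dagger}e^{i\phi n}\mathcal E_0$. Then

$$L_1^\dagger L_2^\dagger\mathcal E=zp^s\sin(\phi/2)\,(e+\text{heavy}),$$

and (10) covers the heavy part. The operator $e$ is bounded and independent of $z$. Because of the prefactor $z$, it enters $[\tilde H_i,A]$ only through the difference

$$D=\sum_xg_x\big[\Gamma_x^i(e)-R^\dagger\Gamma_x^{-i}(e)R\big].$$

Apply (9) to both terms, with weight $1$. They have the same $c_e$ and $G$. The $c_e$ terms cancel, and the last sums in (9) are $O(s)$. What remains is

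$$\sum_xg_x\Gamma_x^i(\tilde e_i-R^\dagger\tilde e_{-i}R),$$

whose argument has zero site average. The commutator $[G,L]$ is bounded and independent of $z$, so $\tilde e_i-\tilde e_{-i}=(L_i-L_{-i})^\dagger[G,L]\tau$ is heavy. By Lemma 2,

$$\|\tilde e_{-i}-R^\dagger\tilde e_{-i}R\|\le2\|\tilde e_{-i}\|_\infty\|R-1\|\lesssim\sqrt s\,r^{s/2}.$$

Thus $\|D\|\lesssim\sqrt{Ns}\,r^{s/2}$, where (7) absorbs the $O(s)$ term. Altogether,

$$\|A\|\lesssim\sqrt N\,r^{s/2},\qquad\|[\tilde H_i,A]\|\lesssim\sqrt N\,r^{s/2}\big(N^{-1}+\phi\sqrt s\,p^s\big). \tag{11}$$

*Overlap with the observable.*—Let $\hat X_y=X_y-\langle X\rangle_\mu$ act on sites $y,\dots,y+d-1$, and set

$$\psi=\sum_yg_ye^{iky}\hat X_y,\qquad k=\arg\zeta .$$

Then $\|\psi\|\lesssim\sqrt N$. Since $R$ commutes with $\psi$, we have $(\psi,A)=(\psi,A_i)+(\psi,A_{-i})$.

Apply (9) to $o=q$. In Sec. IV of the Supplemental Material we show that, for both values of $z$,

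$$|c_q|\lesssim r^s,\qquad\sum_xg_x\big(\hat X_y,\Gamma_x(\tilde q)\big)=\zeta^{y-1}\big[g_y\,s\,r^{s+1}\delta X+O(r^s)\big]. \tag{12}$$

By Cauchy–Schwarz and (7), the last two sums in (9) contribute $O(Nr^s)$ to the overlap. Hence

$$(\psi,A)=2\zeta^{-1}s\,r^{s+1}\,\delta X\sum_yg_y^2|\zeta|^y+O(Nr^s).$$

Now $|\zeta|^2=1-\sin^2\phi/\cosh^2\mu$ and $N\phi^2\lesssim1$, so $|\zeta|^N\gtrsim1$. For large $s$ we conclude that

$$|(\psi,A)|\gtrsim Nsr^s. \tag{13}$$

*Anomalous local relaxation.*—We can now prove the theorem. Take $\Lambda$ large and $\kappa,T$ as in its statement, and choose the parameters as follows.

- Set $N=\lceil\kappa^{-2}\rceil$, so that $N\ge\Lambda T$.
- For $k\in[5\kappa/4,7\kappa/4]$, choose $\phi\asymp\kappa$ with $\arg\zeta=k$.
- Let $s$ be the least positive integer with $\sqrt s\,p^s\le(\kappa T)^{-1}$.

Then $s$ is large, $s\asymp\log(\kappa T)$, and $\sqrt s\,p^s\asymp(\kappa T)^{-1}\ge\kappa$. Hence (7) holds, and (11) gives $T\|[\tilde H_i,A]\|\lesssim\sqrt N\,r^{s/2}$.

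The Liouvillian $\mathcal L=[\tilde H_i,\cdot\,]$ is self-adjoint. Cauchy–Schwarz gives a finite-time form of Mazur's bound [11]:

$$\big(\psi,(1+T^2\mathcal L^2)^{-1}\psi\big)\ge\frac{|(\psi,A)|^2}{\|A\|^2+T^2\|\mathcal LA\|^2}\gtrsim Ns^2r^s. \tag{14}$$

To pass to the infinite chain, we use the time window $T^{-1}(1-|t|/T)_+^2$. Its Fourier transform is $4(v-\sin v)/v^3$ with $v=\omega T$, which lies between two positive multiples of $(1+v^2)^{-1}$. Up to constant factors, the left side of (14) is therefore an average of $(\psi,\psi(t))$ over $|t|\le T\le N/\Lambda$.

The support of $\psi$ is at distance at least $N/5$ from both ends of the chain, and the carriers couple boundedly to site 1 only. For large $\Lambda$, the Lieb–Robinson bound [12] lets us replace the dynamics by that of the infinite chain, with error $O(e^{-cN})$. This error is negligible because $r^s\gtrsim\kappa/s$. Comparing the two kernels again, we find

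$$\int\frac{dk'}{2\pi}\,|\hat g(k'-k)|^2F(k',T)\gtrsim Ns^2r^s .$$

The Fourier transform of $g$ obeys $|\hat g(k')|^2\lesssim N^2(1+N|k'|)^{-4}$ for $|k'|\le\pi$. Integrate the last inequality over $k\in[5\kappa/4,7\kappa/4]$. Wavevectors $k'\notin[\kappa,2\kappa]$ contribute $O(\kappa^2)$, which is negligible against $\kappa Ns^2r^s\gtrsim s$. The others contribute at most a constant times $N\int_\kappa^{2\kappa}F\,dk'$. Therefore

$$\frac1\kappa\int_\kappa^{2\kappa}F(k',T)\,dk'\gtrsim s^2r^s .$$

Finally, $r^s=(p^s)^{2\alpha}\asymp(\kappa T)^{-2\alpha}s^{-\alpha}$, which gives (1). ∎

*Discussion.*—We have shown directly from the Hamiltonian that local relaxation in the magnetized easy-axis chain is slower than $1/t$ for $0<2|\mu|\le\eta$. On time average, it is no faster than the power law predicted in Ref. [3]. The condition $\delta X\ne0$ extends this conclusion to a broad class of observables. It says that $X$ distinguishes the interior of a long string, where the magnetization is reversed, from the surrounding state.

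The result falls short of the full prediction in three ways. It bounds time averages. It is one-sided, so it does not exclude a still slower decay. Its logarithm has power $2-\alpha$ rather than $2$, a loss that comes from the factor $s$ in (6). A matching upper bound would require proving that the short strings do leave ballistically and that the long ones spread at least diffusively. That problem and the extension to finite temperature are left open.

## Supplemental Material

### I. LAX OPERATOR IDENTITIES

The gate (3) is block diagonal on the pairs $\{|n,1\rangle,|n+1,0\rangle\}$ and the single states $|0,0\rangle$ and $|s,1\rangle$. In every block,

$$L_z(u)^\dagger L_z(u)=1-2\rho^{-2}p^{s+1}\,\mathrm{Re}(ze^{2iu}).$$

So $L$ is unitary. Also $\mathbb L_z(u)^\dagger\mathbb L_z(u)=1+O(u^2)$, so $\mathbb L^\dagger\mathbb L'$ is Hermitian.

For the rest of this section we drop the factors $\rho^{-1}$ and label matrix entries by the states of sites $(1,2)$. Up to a constant,

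$$h_{12}=\tfrac12\big(|01\rangle\langle10|+|10\rangle\langle01|\big)-\tfrac\Delta2\big(|01\rangle\langle01|+|10\rangle\langle10|\big).$$

The entries of (4) that flip one spin follow from

$$KB=pBK,\qquad\tilde KB=p^{-1}B\tilde K,\qquad p^{\pm1}-\Delta=\pm2\lambda .$$

The entries $(01,01)$ and $(10,10)$ follow from $[B^\dagger,B]=(1-p^2)(K^2-\tilde K^2)$. The others vanish on both sides.

*Proof of Lemma 1.* Denote the diagonal entries of $L,L',V$ by $l_j,l_j',v_j$, with $j=0,1$. They satisfy

$$v_0=-pe^{i\phi}v_1,\qquad v_jB=e^{i\phi}p^{-1}Bv_j,\qquad v_jB^\dagger=e^{-i\phi}p\,B^\dagger v_j .$$

Define $\mathcal E=\mathcal P+\mathcal Q-V_2'L_1\tau_1+L_2V_1'$. In each of its eight entries that flip one spin, the phase from commuting $v_j$ through $B$ or $B^\dagger$ cancels the phase from $\tau_1$. The entry is then a multiple of $p^{\pm1}-\Delta\mp2\lambda=0$. For example,

$$\mathcal E_{00,01}=-\tfrac12\big(e^{-i\phi}v_0B-\Delta Bv_0\big)-\lambda Bv_0=-\tfrac12(p^{-1}-\Delta+2\lambda)Bv_0=0 .$$

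The entries $(00,11)$ and $(11,00)$ vanish term by term. The remaining ones are

$$\begin{aligned}
\mathcal E_{00,00}&=(e^{i\phi}-1)v_0(l_0'+\lambda l_0)=2\lambda(e^{i\phi}-1)v_0K,\\
\mathcal E_{11,11}&=(e^{-i\phi}-1)v_1(l_1'-\lambda l_1)=2\lambda p(e^{-i\phi}-1)v_1K,\\
\mathcal E_{01,01}&=e^{i\phi}v_1(l_0'-\lambda l_0)-v_0(l_1'+\lambda l_1)=0,\\
\mathcal E_{10,10}&=e^{-i\phi}v_0(l_1'+\lambda l_1)-v_1(l_0'-\lambda l_0)=0,\\
\mathcal E_{01,10}=-\mathcal E_{10,01}&=\tfrac12(1-e^{i\phi})v_1(l_0-pl_1)=\tfrac12(1-e^{i\phi})(1+p^2)v_1K.
\end{aligned}$$

Every nonzero entry contains $\tilde KK=p^s$. Restoring $\rho$ gives (5) with

$$\mathcal E_0=\frac i{\rho^2}\Big[(1-p^2)\big(e^{i\phi}|00\rangle\langle00|+e^{-i\phi}|11\rangle\langle11|\big)-(1+p^2)\big(|01\rangle\langle10|-|10\rangle\langle01|\big)\Big].\quad∎$$

### II. EXCHANGE OF THE TWO CARRIERS

*Proof of Lemma 2.* Let $\mathsf L(v)$ be the standard spin-$s/2$ Lax operator. Its diagonal entries are $\sin[v-i\eta(\frac12\pm\mathsf S^z)]$ with $\mathsf S^z=s/2-n$, and its off-diagonal entries are $-i\sinh\eta\,\mathsf S^\mp$, where $\mathsf S^\pm$ are the $U_q(sl_2)$ ladder operators. We use one published fact [13]. For real $v-v'$ there is an invertible matrix $\check{\mathsf R}$, depending only on $v-v'$, such that

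$$\check{\mathsf R}\,\mathsf L^b(v')\mathsf L^a(v)=\mathsf L^b(v)\mathsf L^a(v')\,\check{\mathsf R}.$$

Our gate is

$$L_{\pm i}(u)=2i\rho^{-1}p^{(s+1)/2}\,e^{\mp i\pi\sigma/8}\,\mathsf L(u\pm\pi/4)\,e^{\mp i\pi\sigma/8}.$$

In $\mathbb L_{\pm i}$ the middle phases cancel. By conservation of $Q$, the outer phases amount to conjugation by $e^{\pm i\pi\mathcal N/4}$, where $\mathcal N=n_a+n_b$. So there is an invertible $R$, independent of $u$, that obeys the first relation in (6).

We identify $R$ by comparing powers of $e^{iu}$ in that relation. The $e^{2iu}$ term of $\rho^2\mathbb L_{00}$ is $p^{\mathcal N}$, so $R$ commutes with $\mathcal N$. For $z=i$, the off-diagonal entries of $\rho^2\mathbb L$ are $e^{iu}E-pe^{-iu}\tilde E$ and $e^{iu}\tilde E^\dagger-pe^{-iu}E^\dagger$, where

$$E=K_bB_a+iB_b\tilde K_a,\qquad\tilde E=B_bK_a+i\tilde K_bB_a .$$

Changing $i$ to $-i$ conjugates $E$ by $(-1)^{n_b}$, and does the same to $\tilde E$ with an extra minus sign. Hence $\mathcal R=(-1)^{n_b}R$ commutes with $E$ and $E^\dagger$, and anticommutes with $\tilde E^\dagger$. Direct multiplication gives

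$$[E,\tilde E]=0,\qquad[E^\dagger,E]=(1-p^2)\big(p^{2\mathcal N}-p^{4s-2\mathcal N}\big).$$

Under this $U_q(sl_2)$ action the two-carrier space contains one multiplet for each $j=0,\dots,s$, occupying the levels $j\le\mathcal N\le2s-j$. Thus $\mathcal R$ is a scalar on each multiplet.

Let $\xi_j$ be the lowest vector of multiplet $j$. Since $\tilde E^\dagger$ commutes with $E^\dagger$, the vector $\tilde E^\dagger\xi_j$ is proportional to $\xi_{j-1}$. It is nonzero for $j\ge1$. To see this, take the $|n_a,n_b\rangle$ components of $E^\dagger\xi=\tilde E^\dagger\xi=0$, with $n_a+n_b=j-1$. They form a homogeneous $2\times2$ system for $\xi(n_a+1,n_b)$ and $\xi(n_a,n_b+1)$, with nonzero determinant

$$\beta_{n_a}\beta_{n_b}\big(p^{j-1}+p^{2s-j+1}\big).$$

Anticommutation therefore forces the scalars on successive multiplets to alternate. We normalize $\mathcal R=(-1)^j$ on multiplet $j$, which makes $R$ unitary.

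By the commutation relation, $E^\dagger E$ has eigenvalue

$$\varepsilon_j=p^{2j}+p^{4s+2-2j}-p^{2\mathcal N+2}-p^{4s-2\mathcal N}$$

on multiplet $j$ at level $\mathcal N$. For $j'\ne j$ we have $|\varepsilon_j-\varepsilon_{j'}|\ge(1-p^2)^2p^{2j}$.

Now take a basis state $|n_a,n_b\rangle$ with $\mathcal N\le s$, and put $j=n_b$ and $\delta=p^{s-\mathcal N}$. On this state $\tilde K_a=p^j\delta$. The diagonal element of $E^\dagger E$ is

$$p^{2j}\beta_{n_a}^2+p^{2j}\delta^2\beta_{n_b}^2=\varepsilon_j+O(p^{2j}\delta^2),$$

and its two off-diagonal elements are $O(p^{2j}\delta)$. The state therefore lies within $O(\delta)$ of multiplet $j$, so $R|n_a,n_b\rangle=|n_a,n_b\rangle+O(\delta)$. Since $p^2<r$,

$$\|R-1\|^2\lesssim\sum_{\mathcal N}(\mathcal N+1)\,r^{\mathcal N}\min\big(1,p^{2(s-\mathcal N)}\big)\lesssim sr^s.\quad∎$$

### III. MARKOV CHAIN OF THE CARRIER LOAD

*Proof of Lemma 3.* Put $\gamma_n=\beta_n^2/\rho^2$, with $\gamma_{-1}=\gamma_s=0$, and $\nabla G(n)=G(n+1)-G(n)$. From (3),

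$$\mathcal MG(n)=\zeta G(n)+fe^{-i\phi}\gamma_n\nabla G(n)-(1-f)e^{i\phi}\gamma_{n-1}\nabla G(n-1),$$

which does not involve $z$.

At $\phi=0$ this is a birth–death chain $\mathcal M_0$, reversible with respect to $\pi$. Multiplying the equation $\bar o=c_o+G-\mathcal M_0G$ by $\pi_n$ and summing gives its solution:

$$c_o=\sum_n\pi_n\bar o(n),\qquad f\pi_n\gamma_n\nabla G(n)=\sum_{j>n}\pi_j\,[\bar o(j)-c_o],\qquad G(0)=0. \tag{S1}$$

For $0\le n<s$ we have $\gamma_n\ge(1-p^2)^2/2$. Both weights are nondecreasing and satisfy $\sum_{j\ge n}\pi_jw_j\lesssim\pi_nw_n$. This proves the three bounds at $\phi=0$.

For $\phi\ne0$, apply (S1) to $\bar o+(\mathcal M-\mathcal M_0)G$ and iterate. If $|\nabla G|\le w_n$ and $G(0)=0$, then $|(\mathcal M-\mathcal M_0)G|\lesssim\phi s\,w_n$. By (7), $\phi s$ is small, so the iteration is a contraction. The bounds persist, and $c_o$ and $\nabla G$ differ from their values in (S1) by $O(\phi sw_0)$ and $O(\phi sw_n)$. ∎

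### IV. OVERLAP WITH A LOCAL OBSERVABLE

Here we prove (12).

The overlap $(\hat X_y,\Gamma_x(\tilde q))$ vanishes for $x<y$, because $\hat X_y$ has zero mean. It vanishes for $x\ge y+d$, because $\tilde q$ has zero site average. For the remaining $x$, conjugate by $\mathbb U_{y-1}$. The sites to the left of $y$ then appear only in the twist, and give the factor $\zeta^{y-1}$.

By Sec. III, $\tilde q$ differs from its $\phi=0$ value by $\phi s$ times a heavy operator. The rest of the twist differs from $1$ by $O(\phi s)$. We may therefore set $\phi=0$ in the remaining expectation and replace $g_x$ by $g_y$. The cost is $O\big((\phi s+N^{-1})r^{3s/4}\big)$, which is $O(r^s)$ by (7). The same applies to $c_q$.

From now on $\phi=0$. The sum over $x$ telescopes to $\zeta^{y-1}g_y\Omega$, where

$$\Omega=\sum_{x=1}^d\langle\hat X_1U_x^\dagger V_xU_{x-1}\rangle+\langle\hat X_1U_d^\dagger GU_d\rangle. \tag{S2}$$

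Each term in the first sum contains an odd number of gates $L$ or $L^\dagger$, and must return the carrier to its initial level $n$. So at least one gate contributes a diagonal entry, which is $O(p^n+p^{s-n})$. Since $V=O(p^{s-n})$, the sum is

$$O\Big(p^s+\sum_n\pi_np^{2(s-n)}\Big)=O(r^s).$$

For the second term we need $G$. From (3),

$$\rho^2\bar q(n)=-zp^{s+1}+(1-f)(r-p^2)\,p^{2(s-n)}.$$

This gives $|c_q|\lesssim r^s$. Inserting it in (S1), we find

$$\beta_n^2\,\nabla G(n)=r^{s-n}\big[1-(p^2/r)^{s-n}+O(r^n)\big].$$

Summing over levels and using $p\le r$,

$$G(n)=\frac{r^{s-n+1}}{1-r}\,[1+O(\epsilon_n)],\qquad\epsilon_n=(n+1)r^n+r^{s-n},\qquad\sum_n\epsilon_n\lesssim1 .$$

For $d\le n\le s-d$, each of the $d$ gates flips its spin and changes the carrier level by $-\sigma$, up to an error $O(p^n+p^{s-n})$. Therefore

$$\langle n|U_d^\dagger GU_d|n\rangle=\frac{r^{s-n+1}}{1-r}\big[r^{\sigma_1+\dots+\sigma_d}+O(\epsilon_n)\big].$$

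This also holds at the remaining levels, where $\epsilon_n\gtrsim1$.

Multiply by $\pi_n=(1-r)r^n/(1-r^{s+1})$ and sum over $n$. The factor $r^{\sigma_1+\dots+\sigma_d}$ turns the state at $\mu$ into the state at $-\mu$ on these sites, so that

$$\langle\hat X_1r^{\sigma_1+\dots+\sigma_d}\rangle_\mu=\langle\hat X_1\rangle_{-\mu}=\delta X .$$

We obtain $\Omega=s\,r^{s+1}\delta X+O(r^s)$ for both values of $z$, which proves (12). ∎
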